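\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Dec}{\mathrm{Dec}\,}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Sm}{\mathrm{Sm}}
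\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\sTW}{\mathbf{s}_{\mathrm{TW}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\sk}[1]{\langle #1\rangle}

\begin{document}

\title[Weight towers]{Weight towers and the integral homotopy type of algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32S35, 14F35, 55P62, 55Q05}

\begin{abstract}
We lift the weight filtration of a complex algebraic variety from its cochains to its integral homotopy type. We first show that the filtered $E_\infty$-algebra of Chataur and Cirici comes from a strictly commutative filtered cosimplicial algebra, whose filtration over $\ZZ$ is compatible with binomial coefficients. This yields a functorial tower of spaces converging to the $\ZZ$-completion of the variety, and a weight filtration on its integral homotopy groups. For simply connected varieties, the weights on $\pi_n$ lie between $-2^n$ and $0$, and rationally we recover the filtration of Morgan, Hain and Navarro Aznar. The weights of torsion classes can indeed grow exponentially. The tower of the projective line is the lower central series tower of Curtis.
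\end{abstract}

\maketitle

\section{Introduction}

The rational cohomology of a complex algebraic variety $X$ carries Deligne's weight filtration \cite{De}. By the work of Morgan \cite{Mo}, Hain \cite{Ha} and Navarro Aznar \cite{Na}, this filtration comes from the rational homotopy type: it is defined on Sullivan's minimal model, and so on the rational homotopy groups when $X$ is simply connected. With coefficients in an arbitrary ring $R$, weights in cohomology were introduced by Gillet and Soul\'e \cite{GS} and by Guill\'en and Navarro Aznar \cite{GN}. Chataur and Cirici \cite[Theorem 4.16]{CC} lifted them to a functor $\Ww_R$ with values in a homotopy category of filtered $E_\infty$-algebras, refining the singular cochains $C^*(X,R)$.

In this paper, we strengthen this last theorem to a statement about spaces. We attach to $X$ a functorial tower
\[X\lra\cdots\lra X_w\lra X_{w-1}\lra\cdots\lra X_0,\]
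in which $X_w$ is the part of the integral homotopy type of $X$ seen by cochains of weight at most $w$. In particular, we obtain a weight filtration on $\pi_*(X)$, torsion included.

There are several related constructions. Bondarko's weight structures \cite{Bo} filter a large class of cohomology theories. Haine and Pstr\k{a}gowski \cite{HP} define homotopy coherent multiplicative weight filtrations with coefficients in complex orientable ring spectra, and refine the stable homotopy type of a variety to a synthetic spectrum. These theories are stable, and we do not attempt to recover the synthetic spectrum. On the unstable side, Cirici and Horel \cite{CH} use Frobenius weights to model the tame homotopy type of certain varieties, which sees $\ell$-torsion in a range of degrees depending on $\ell$. Katzarkov, Pantev and To\"en \cite{KPT} define, under the name weight tower, an analogue of Curtis' construction for schematic homotopy types over $\CC$. To our knowledge, an integral extension of the filtration of Morgan, Hain and Navarro Aznar has not been constructed before.

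\medskip
\textbf{The weight filtration on cochains}.
The $E_\infty$-algebra $C^*(X,\ZZ)$ does not compute spaces of maps into $X$. Horel \cite{Ho} proved that the cosimplicial \emph{binomial} ring of cochains does, for nilpotent spaces of finite type. His work builds on that of Ekedahl \cite{Ek} and To\"en \cite{To}; see also \cite{KSZ}. We show that Deligne's d\'ecalage is strictly compatible with products and binomial coefficients in a cosimplicial ring. This leads to a functor $\Ww(-,R)$ from all varieties to filtered cosimplicial commutative $R$-algebras, which over $\ZZ$ satisfies
\[a\in W_q\quad\Longrightarrow\quad\binom ak\in W_{kq}\]
(Theorem \ref{cochains}). For every $R$, the functor $\Ww_R$ is recovered by normalizing and shifting the filtration (Corollary \ref{recover}).

\medskip
\textbf{The weight tower}.
We define $X_w$ as a space of maps from $\Ww(X,\ZZ)$ to the integers truncated in weight $w$, and we let $W_{-w}\pi_n(X)$ be the kernel of $\pi_n(X)\to\pi_n(X_{w-1})$. Our main result is Theorem \ref{main}. For connected $X$, the limit of the tower is the $\ZZ$-completion of $X$. If $X$ is simply connected, each $X_w$ is simply connected of finite type, its minimal model is generated by the elements of weight at most $w$ in the minimal model of $X$, and
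\[0=W_{-2^n-1}\pi_n(X)\subseteq\cdots\subseteq W_{-1}\pi_n(X)\subseteq W_0\pi_n(X)=\pi_n(X).\]
If $X$ is smooth, then $W_{-n}\pi_n(X)=\pi_n(X)$. The proof uses a weighted form of Ekedahl's polynomial models. Filtering such models by polynomial degree is a known device \cite{KSZ}, \cite{GZ}, and our truncations adapt the Rees construction, as used in non-abelian Hodge theory (see for instance \cite{Pr}).

\medskip
\textbf{Weights of torsion classes}.
The filtration is compatible with Whitehead products, as in the rational case. It also has a feature with no rational counterpart: composing with an element of positive stem at least doubles the weight (Proposition \ref{products}). We deduce that the bound $2^n$ is attained for $2\leq n\leq6$, and that the weights on the homotopy groups of a single smooth variety may grow exponentially with $n$. For $\PP^1$ we find the lower central series tower of Curtis \cite{Cu} (Theorem \ref{curtis}). We also exhibit a self-equivalence of a variety which is the identity both stably and rationally, but does not preserve our filtration.

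\medskip
Section \ref{SecBin} develops the homotopy theory of weighted binomial rings. In Section \ref{SecCoch} we construct $\Ww(-,R)$. Section \ref{SecTower} contains the main theorem, and Section \ref{SecTors} treats products, compositions and examples.

\section{Weighted binomial rings}\label{SecBin}

In this section we introduce a weighted version of binomial rings. We attach a tower of spaces to each cosimplicial object, and we construct models of finite type.

\subsection{Preliminaries on cosimplicial rings}
All rings are commutative. We identify cosimplicial abelian groups with non-negatively graded cochain complexes via the normalization $N$. For a simplicial set $Y$, we denote by $R^Y$ the cosimplicial ring of $R$-valued functions on $Y$. Spaces are identified with their singular simplicial sets. Filtrations on rings are increasing and exhaustive, with $W_{-1}=0$.

\begin{definition}
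For a complex $C$ of abelian groups, we write $c(C)\geq n$ if $H^i(C)=0$ for $i<n$ and $H^n(C)$ is torsion-free. Equivalently, $H^i(C\otimes^{\mathbb L}k)=0$ for $i<n$ and every prime field $k$.
\end{definition}

This condition is stable under extensions, filtered colimits and homotopy limits, and the bounds add under derived tensor products. If $c(C)\geq n+1$ and $c(D)\geq n$, then the cone of any map $C\to D$ satisfies $c\geq n$.

Let $V$ be a bounded complex of finitely generated free groups in degrees $\geq n\geq1$, and let $\Gamma^jV$ be its divided power, taken in each cosimplicial degree. The Dold--Puppe estimates for symmetric powers \cite[Satz 12.1]{DP} give by duality, for $j\geq1$,
\begin{equation}\label{DP}
c(\Gamma^jV)\geq n+j-1,\qquad\text{and}\qquad c(\Gamma^jV)\geq n+2j-2\ \text{ if }n\geq2.
\end{equation}

A \emph{binomial ring} is a torsion-free ring closed under the operations $a\mapsto\binom ak$. Equivalently, it is an algebra over the theory of integer-valued polynomials \cite{El}. We will use the following results.

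\begin{theorem}[\cite{Ho}]\label{horel}
Cosimplicial binomial rings form a simplicial model category, with quasi-isomorphisms as weak equivalences and surjections as fibrations. Moreover:
\begin{enumerate}
\item Homotopy pushouts are derived tensor products.
\item For $n\geq1$, the free object on $\ZZ[-n]$ maps quasi-isomorphically to $\ZZ^{K(\ZZ,n)}$.
\item For $Y$ connected of finite type, $Y\to\RR\Map(\ZZ^Y,\ZZ)$ is the Bousfield--Kan $\ZZ$-completion. It is a weak equivalence if $Y$ is nilpotent.
\end{enumerate}
\end{theorem}

\subsection{The tower of a weighted binomial ring}
Let $x=(x_i)$ be variables with weights $w_i\geq0$. Denote by $\Int(x)_q$ the group of integer-valued polynomials of weighted degree at most $q$. It has as a basis the \emph{binomial monomials} $\prod_i\binom{x_i}{k_i}$ with $\sum k_iw_i\leq q$.

\begin{definition}
A \emph{weighted binomial ring} is a sequence of sets $(A_q)_{q\geq0}$, with an operation $A_{w_1}\times\cdots\times A_{w_k}\to A_q$ for each $f\in\Int(x_1,\dots,x_k)_q$. We require that $x_i\in\Int(x)_{w_i}$ acts as a projection and that substitution corresponds to composition.
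\end{definition}

These are the algebras of a many-sorted algebraic theory, whose free objects are the $\Int(x)$. Each $A_q$ is an abelian group, there are maps $A_q\to A_{q+1}$, and the colimit $A_\infty$ is a binomial ring. The basic example is a \emph{filtered binomial ring}, that is, a binomial ring with a filtration satisfying
\[1\in W_0,\qquad W_p\cdot W_q\subseteq W_{p+q},\qquad\binom{W_q}{k}\subseteq W_{kq}.\]
We regard a plain binomial ring as filtered with $W_0$ the whole ring.

A polynomial of weighted degree at most $w$ involves no variable of weight greater than $w$. Hence $A$ has a quotient $A_{\leq w}$, obtained by replacing $A_q$ by $0$ for $q>w$.

\begin{prop}
Cosimplicial weighted binomial rings form a simplicial model category, in which $A\to B$ is a weak equivalence (resp.\ a fibration) if every $A_q\to B_q$ is a quasi-isomorphism (resp.\ surjective).
\end{prop}
\begin{proof}
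As in \cite{Ho}, we transfer the projective model structure along $A\mapsto(A_q)_q$. The category is locally presentable, and it is cotensored over simplicial sets by $(A^K)^n=(A^n)^{K_n}$. The forgetful functor preserves filtered colimits and cotensors. Every object is fibrant and $A^{\Delta^1}$ is a path object, so the transferred structure exists. The simplicial axiom, in its form for cotensors, is checked on the underlying cosimplicial groups.
\end{proof}

For a constant object $B$, we have $\Map(A,B)_n=\Hom(A^n,B)$. Fix a functorial cofibrant replacement $Q$.

\begin{definition}
The \emph{tower} of $A$ is given by
\[\sk A_w:=\Map(QA,\ZZ_{\leq w}),\qquad\sk A_\infty:=\Map(QA,\ZZ),\qquad\sk A_{-1}:=*.\]
\end{definition}

\begin{lemma}\label{tower}
\begin{enumerate}
\item The $\sk A_w$ form a tower of Kan fibrations, with limit $\sk A_\infty\simeq\RR\Map(A_\infty,\ZZ)$.
\item If $A\to B$ is a quasi-isomorphism in weights $\leq w$, then $\sk B_w\to\sk A_w$ is a weak equivalence.
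\item For $w\geq1$, the non-empty fibres of $\sk A_w\to\sk A_{w-1}$ are simplicial abelian groups.
\end{enumerate}
\end{lemma}
\begin{proof}
The $\ZZ_{\leq w}$ form a tower of surjections with limit $\ZZ$. The functor $A\mapsto A_\infty$ preserves weak equivalences, and it is a simplicial left Quillen functor, adjoint to the inclusion of plain binomial rings. This proves (1). The objects vanishing in weights greater than $w$ carry a model structure defined in the same way, and $A\mapsto A_{\leq w}$ is left Quillen adjoint to their inclusion. This proves (2).

For $w\geq1$, a polynomial of weighted degree at most $w$ is affine in the variables of weight $w$. So if three morphisms $\varphi_i:(QA)^n\to\ZZ_{\leq w}$ agree in weights less than $w$, then $\varphi_1-\varphi_2+\varphi_3$ is a morphism. Choosing a vertex of the fibre as origin gives (3).
\end{proof}

If $A_\infty$ is identified with $\ZZ^Y$ by a string of quasi-isomorphisms of cosimplicial binomial rings, we obtain maps $Y\to\sk A_\infty\to\sk A_w$. They are natural in the $\infty$-category of spaces.

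\subsection{Cellular models}
Let $F_w$ be the left adjoint of the functor $M\mapsto M_w$ to cosimplicial abelian groups. Consider an exact sequence
\begin{equation}\label{ext}
0\lra M_w\lra L\lra V\lra0
\end{equation}
with $V$ degreewise free. Its first map is a cofibration, and hence so is the map from $M$ to the pushout
\[M\sk V:=M\sqcup_{F_w(M_w)}F_w(L).\]
In each cosimplicial degree, $M\sk V$ is obtained by freely adjoining a basis of $V$ in weight $w$.

\begin{definition}
We call $M\sk V$ an \emph{extension of weight $w$} of $M$. It is \emph{elementary} if $V$ is a bounded complex of finitely generated free groups in degrees $\geq1$. An object is \emph{cellular} if it is obtained from $\ZZ$ by a well-ordered sequence of elementary extensions. It is \emph{of finite type} if, in each degree, only finitely many of the corresponding complexes $V_i$ are non-zero.
\end{definition}

Let $M$ be cellular. The cosimplicial operators of $M\sk V$ send a new variable to a linear form in the new variables plus an element of $M_w$. So they preserve the filtration by degree in the new variables. By the basis of binomial monomials, this filtration on $M\sk V_q$, for $q\leq\infty$, has graded pieces
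\begin{equation}\label{step}
M_{q-jw}\otimes\Gamma^jV,\qquad j\geq0,\quad jw\leq q.
\end{equation}
Iterating, $M_q$ has a well-ordered filtration, compatible with increasing $q$, whose graded pieces are
\begin{equation}\label{pieces}
\bigotimes_i\Gamma^{j_i}V_i,\qquad\sum_ij_iw_i\leq q,
\end{equation}
where $w_i$ is the weight of $V_i$. By \eqref{DP}, every piece with $\sum j_i\geq2$ satisfies $c\geq2$. If $M$ is of finite type, only finitely many pieces contribute to each $H^n(M_q)$, so this group is finitely generated.

The next lemma is essentially due to Ekedahl \cite{Ek}.

\begin{lemma}\label{spec}
Let $M$ be cellular of finite type. Then $K=\Map(M,\ZZ)$ is connected, nilpotent and of finite type, and $M_\infty\to\ZZ^K$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
After refining the extensions, we may assume that each $V_i$ is of the form $\ZZ[-n]$. We argue by induction. For such a $V$, the space $\Map(M\sk V,\ZZ)$ is the pullback of the path fibration along a map $K\to K(\ZZ,n+1)$. Correspondingly, $M\sk V_\infty$ is the homotopy pushout of $M_\infty$ and $\ZZ$ over the free object on $\ZZ[-n-1]$. The inductive step follows from parts (1) and (2) of Theorem \ref{horel} and the Eilenberg--Moore theorem, as $K(\ZZ,n+1)$ is simply connected. At limit stages, $M$ and $K$ are eventually constant in each degree.
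\end{proof}

Suppose that $c(C)\geq n$ and that each $H^i(C)$ is finitely generated. There is a complex $V$ of finitely generated free groups in degrees $n$ and $n+1$, with a map $V\to C$ identifying $H^n(V)$ with $H^n(C)$ and $H^{n+1}(V)$ with the torsion subgroup of $H^{n+1}(C)$. We call $V$ the \emph{bottom part} of $C$. The cone of $V\to C$ satisfies $c\geq n+1$.

\begin{lemma}\label{kill}
Let $\rho:M\to A$ be a morphism with $M$ cellular, and put $C_q=\cone(M_q\to A_q)$. Let $V\to C_w$ be a chain map, with $V$ a bounded complex of finitely generated free groups in degrees $\geq n\geq1$. It determines an elementary extension $M\sk V$ of weight $w$ to which $\rho$ extends. Assume that $c(\cone(V\to C_q))\geq n+1$ and that one of the following holds:
\begin{enumerate}
\item[(a)] $q=w\geq1$ and $c(M_0/\ZZ)\geq2$;
\item[(b)] $q=w=0$ or $q=\infty$, and in addition $n\geq2$ and $c(M_q/\ZZ)\geq2$.
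\end{enumerate}
Then $c(\cone(M\sk V_q\to A_q))\geq n+1$.
\end{lemma}
\begin{proof}
The two components of $V\to C_w$ define a sequence \eqref{ext} and an extension of $\rho_w$ to $L$. Let $L_q\subseteq M\sk V_q$ be spanned by $M_q$ and the new variables. The cone of $L_q\to A_q$ is that of $V\to C_q$. So it suffices to show that $c(M\sk V_q/L_q)\geq n+2$. By \eqref{step}, this quotient is $(M_0/\ZZ)\otimes V$ in case (a). In case (b), its graded pieces are $(M_q/\ZZ)\otimes V$ and the $M_q\otimes\Gamma^jV$ with $j\geq2$. We conclude by \eqref{DP}.
\end{proof}

\begin{prop}\label{models}
Assume that the groups $H^i(A_q)$, for $q<\infty$, are finitely generated, and that
\[c(\cone(\ZZ\to A_0))\geq2,\qquad c(\cone(A_{q-1}\to A_q))\geq1\quad\text{for }q\geq1.\]
Then there is a weak equivalence $\bigcup_wM(w)\to A$, where $M(-1)=\ZZ$ and each $M(w)$ is cellular of finite type, obtained from $M(w-1)$ by extensions of weight $w$.
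\end{prop}
\begin{proof}
Suppose that $M=M(w-1)\to A$ is a quasi-isomorphism in weights less than $w$. If $w=0$, then $c(C_0)\geq2$. If $w\geq1$, then $C_w$ is quasi-isomorphic to the cone of
\[M_w/M_{w-1}\lra\cone(A_{w-1}\to A_w).\]
The pieces \eqref{pieces} of the source have $\sum j_i\geq2$, since all $w_i<w$. Hence $c(C_w)\geq1$.

Now apply Lemma \ref{kill} to the bottom part of $C_w$, successively for $n=2,3,\dots$ if $w=0$ and for $n=1,2,\dots$ if $w\geq1$. The condition $c(M_0/\ZZ)\geq2$ holds throughout, because the generators of weight $0$ have degree at least $2$. The union $M(w)$ of these extensions is of finite type, its cone in weight $w$ is acyclic, and lower weights are unchanged.
\end{proof}

\section{Weight filtration on cosimplicial cochains}\label{SecCoch}

In this section we construct the functor $\Ww(-,R)$ and compare it with the filtered $E_\infty$-algebra of \cite{CC}. A \emph{variety} is a reduced separated scheme of finite type over $\CC$. We denote by $\Sm$ a small category equivalent to that of smooth varieties.

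\subsection{D\'ecalage of cosimplicial rings}
Let $(A,L)$ be a filtered cosimplicial abelian group. Its \emph{d\'ecalage} \cite[II, 1.3.3]{De} is defined by
\[N^n(\Dec L)_q=\{a\in L_{q-n}N^nA\ ;\ da\in L_{q-n-1}N^{n+1}A\}.\]
Thus $(\Dec L)_q$ is the largest cosimplicial subgroup $D$ with $N^nD\subseteq L_{q-n}$ for all $n$. When $L_0=A$, this is the canonical filtration $\tau$.

\begin{lemma}\label{dec}
If $(A,L)$ is a filtered cosimplicial ring, then so is $(A,\Dec L)$. The same holds for filtered cosimplicial binomial rings.
\end{lemma}
\begin{proof}
We treat the binomial case. For rings, use ordinary monomials instead. Let $D$ be the cosimplicial subgroup spanned by the elements $f(y_1,\dots,y_k)$, with $y_i\in(\Dec L)_{q_i}$ and $f$ of weighted degree at most $q$ for the weights $q_i$. We must show that $N^mD\subseteq L_{q-m}$.

Every cosimplicial group has a natural decomposition
\[A^m=N^mA\oplus\sum_{j=1}^md^jA^{m-1}.\]
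The projection $\pi$ onto $N^mA$ preserves all cosimplicial subgroups, and $N^mD=\pi D^m$. Iterating the decomposition in each $(\Dec L)_{q_i}$, we see that $D^m$ is spanned by elements
\[y=\prod_i\binom{\delta_{i*}a_i}{k_i},\qquad k_i\geq1,\quad\sum k_iq_i\leq q,\]
where $a_i\in L_{q_i-n_i}N^{n_i}A$ and $\delta_i:[n_i]\to[m]$ is injective with $\delta_i(0)=0$.

If some $j\in\{1,\dots,m\}$ is missed by all the $\delta_i$, then $y\in d^jA^{m-1}$ and $\pi y=0$. Otherwise $m\leq\sum n_i\leq\sum k_in_i$, so that $\sum k_i(q_i-n_i)\leq q-m$. Then $y$, and hence $\pi y$, lies in $L_{q-m}$.
\end{proof}

\subsection{Smooth varieties}
A \emph{good pair} $(\ov U,U)$ consists of a smooth complete variety $\ov U$ and the complement $j:U\hookrightarrow\ov U$ of a simple normal crossings divisor $D$. Let $S$ be the presheaf of cosimplicial rings $V\mapsto R^{V\cap U}$ on $\ov U$. Its associated complex of sheaves represents $\RR j_*R$. Let $G^\bullet$ be Godement's resolution, and put
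\[B^{p,n}:=\Gamma(\ov U,G^pS^n),\qquad\Aa(\ov U,U):=\mathrm{diag}\,B.\]
The functor $\Gamma(\ov U,G^p-)$ is exact and is built from filtered colimits and products, so $B$ is binomial when $R=\ZZ$. The filtration $\tau$ in the direction $n$ induces a filtration $L$ on $\Aa(\ov U,U)$, and we set $W:=\Dec L$.

By Lemma \ref{dec}, applied twice, $(\Aa(\ov U,U),W)$ is a filtered cosimplicial $R$-algebra, and a filtered binomial ring when $R=\ZZ$. It is functorial in the pair, and it receives a natural quasi-isomorphism from $R^U$. Since $L_{m+1}$ contains everything in degree $m$, so does $W_{2m+3}$.

The filtered complex $(\Aa(\ov U,U),L)$ represents $\RR\Gamma(\ov U,(\RR j_*R,\tau))$. By \cite[II, 1.3.4 and 3.2.4]{De}, there is therefore a natural quasi-isomorphism from $\Gr^W_q\Aa(\ov U,U)$ to the \emph{Gysin complex}. This complex has
\begin{equation}\label{gysin}
H^{q-2p}(D^{(p)},R)\quad\text{in degree }q-p,
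\end{equation}
where $D^{(p)}$ is the disjoint union of the $p$-fold intersections of components of $D$.

The good compactifications of $U$ form a cofiltered poset. Given $U\to U'$ and a good compactification $\ov{U'}$, those which map to $\ov{U'}$ are cofinal. So $\Aa(U):=\varinjlim\Aa(\ov U,U)$ is a contravariant functor on $\Sm$.

An \emph{acyclic square} is the cartesian square defined by a closed subvariety $Y\subseteq X$ and a proper map $\wt X\to X$ which is an isomorphism over $X-Y$. We write $\wt Y$ for the preimage of $Y$. The square is \emph{elementary} if $X$ and $Y$ are smooth and $\wt X$ is the blow-up along $Y$.

\begin{lemma}\label{smooth}
\begin{enumerate}
\item The maps $\Aa(\ov U,U)\to\Aa(U)$ are filtered quasi-isomorphisms.
\item $\Gr_q^W\Aa$ sends elementary acyclic squares to homotopy cartesian squares.
\item If $R=\ZZ$, then $c(\Gr_q^W\Aa(U))\geq\lceil q/2\rceil$.
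\end{enumerate}
\end{lemma}
\begin{proof}
We use \cite[Proposition 4.5]{CG}, which concerns the blow-up of $\ov U$ along a smooth centre having normal crossings with $D$. If the centre lies in $D$, the blow-up induces quasi-isomorphisms of Gysin complexes. Otherwise, the square of Gysin complexes is homotopy cartesian.

By Hironaka's theorem, any map of good compactifications of $U$ is dominated by a sequence of blow-ups of the first kind. Applying this twice, the two-out-of-six property gives (1). For (2), choose $\ov U$ so that the closure of the centre is smooth and has normal crossings with $D$. For (3), note that the term $H^i(D^{(p)},\ZZ)$ of \eqref{gysin} sits in degree $(q+i)/2$, and that it is torsion-free when $i\leq1$.
\end{proof}

\subsection{Extension to all varieties}
For any variety $X$, define
\[\Ww(X,R)^n:=\prod_{U_0\to\cdots\to U_n\to X}\Aa(U_0)^n,\]
where the $U_i$ range over $\Sm$, with the product filtration. This is the diagonal of the cosimplicial replacement of $\Aa$ on $\Sm/X$. So $\Gr^W_q\Ww(X,R)$ is the homotopy limit of $\Gr^W_q\Aa$ over $\Sm/X$.

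\begin{theorem}\label{cochains}
The assignment $X\mapsto\Ww(X,R)$ is a contravariant functor from varieties to filtered cosimplicial commutative $R$-algebras. For $R=\ZZ$, it takes values in filtered cosimplicial binomial rings. Moreover:
\begin{enumerate}
\item There is a natural quasi-isomorphism $R^X\to\Ww(X,R)$.
\item For good pairs, there is a natural filtered quasi-isomorphism from $\Aa(\ov U,U)$ to $\Ww(U,R)$.
\item Each $\Gr^W_q\Ww(-,R)$ sends acyclic squares to homotopy cartesian squares.
\item The complex $\Gr^W_q\Ww(X,\ZZ)$ has finitely generated cohomology and satisfies $c\geq\lceil q/2\rceil$. The map $\Ww(X,\ZZ)\otimes\QQ\to\Ww(X,\QQ)$ is a filtered quasi-isomorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
The algebraic structure passes to products, and $W_{2m+3}$ still contains everything in degree $m$. Statement (2) follows from Lemma \ref{smooth}, since $\Sm/U$ has a final object.

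To prove (3), let $F=\Gr^W_q\Aa$. Elementary acyclic squares form a complete, bounded and regular cd-structure on $\Sm$ \cite[Lemmas 4.3--4.5]{Vo}. For such a structure, a presheaf of complexes which is acyclic on $\emptyset$ and sends distinguished squares to homotopy cartesian squares satisfies descent \cite[Theorem 3.4]{CHSW}. So if $\Ii$ is an injective resolution of the sheafification of $F$, then $F\to\Ii$ is an objectwise quasi-isomorphism. Let $h_X$ be the presheaf $U\mapsto\ZZ[\Hom(U,X)]$ on $\Sm$. Injective sheaves are injective as presheaves, so
\[\Gr^W_q\Ww(X,R)\simeq\RR\Hom(h_X,F)\simeq\Hom(h_X,\Ii).\]
It thus suffices to show that, for an acyclic square, the sequence
\[0\lra h_{\wt Y}\lra h_Y\oplus h_{\wt X}\lra h_X\lra0\]
becomes exact after sheafification.

Let $U$ be smooth and connected. A map $f:U\to X$ which does not factor through $Y$ has at most one lift to $\wt X$. This gives exactness on $U$, except at $h_X$. Such an $f$ lifts over a dense open subset. Hence it lifts after a sequence of blow-ups along smooth centres of smaller dimension. The last blow-up and the centres form a covering of $U$. By induction on $\dim U$, every map $U\to X$ lifts locally to $Y\sqcup\wt X$. This proves (3).

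The bound in (4) passes to homotopy limits. The map in (1) is induced by the maps $R^X\to R^{U_0}\to\Aa(U_0)$. Statement (1) and the rest of (4) hold for smooth varieties by (2) and \eqref{gysin}. They follow in general by induction on the dimension, using a resolution of singularities, (3), and the Mayer--Vietoris sequence of an acyclic square.
\end{proof}

\subsection{Comparison with filtered $E_\infty$-algebras}
We use the notation of \cite{CC}. Thus $\Ee$ is a cofibrant $E_\infty$-operad, and $N_\Ee$ is Mandell's lift of $N$ to cosimplicial $\Ee$-algebras, which is the identity on constant objects. The functor $\Ww_R$ of \cite[Theorem 4.16]{CC} takes values in filtered algebras over $\Ee$ with its b\^ete filtration $\sigma$, localized at $E_1$-quasi-isomorphisms. It is the essentially unique extension, with descent for acyclic squares, of
\[\Ww'_R(\ov U,U)=N_\Ee\,\Gamma(\ov U,G^\bullet(N_\Ee\,j_*G^\bullet R,\tau)).\]
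The \emph{shift} of a filtration is given by $(SW)_pN^n=W_{p+n}N^n$.

\begin{corollary}\label{recover}
For every $R$, there is a natural isomorphism
\[\Ww_R(X)\cong(N_\Ee\Ww(X,R),SW).\]
In particular, $W$ induces the classical weight filtration on $H^*(X,R)$.
\end{corollary}
\begin{proof}
The operad $\Ee$ acts on $N\Ww(X,R)$ by sums of products of cosimplicial operators. So it sends $W_{q_1}\otimes\cdots\otimes W_{q_k}$ to $W_{q_1+\cdots+q_k}$, and the shifted filtration gives an $(\Ee,\sigma)$-algebra. We have $\Dec SW=W$. D\'ecalage detects $E_1$-quasi-isomorphisms and turns the b\^ete simple functor into the ordinary one \cite[Propositions 2.4 and 2.6]{CG}. So our functor has descent by Theorem \ref{cochains}(3). By the uniqueness in \cite[Theorem 2.3.6]{GN}, it remains to compare the two functors on good pairs.

The identity of $N_\Ee\Aa(\ov U,U)$ is an $E_1$-quasi-isomorphism from $S\Dec L$ to $L$. With the filtration $L$, this algebra is $T(B)$, where $T=N_\Ee\circ\mathrm{diag}$. The natural quasi-isomorphisms
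\[j_*G^\bullet R\lra\bigl(V\mapsto\mathrm{diag}\,\Gamma(V\cap U,G^\bullet R^{(-)})\bigr)\longleftarrow S\]
identify $\Ww'_R(\ov U,U)$ with $T'(B)$, where $T'=N_\Ee\circ N_\Ee$. For $\alpha,\beta\in\Delta\times\Delta$, let $\alpha\star\beta$ be their componentwise join, and put $B^\star(\alpha,\beta)=B(\alpha\star\beta)$. The inclusions into the join give natural morphisms of filtered $\Ee$-algebras
\begin{equation}\label{join}
T(B)\lra T_\alpha T'_\beta(B^\star)\longleftarrow T'(B).
\end{equation}
The coaugmented objects $B(\alpha)\to B(\alpha\star-)$ and $B(\beta)\to B(-\star\beta)$ have extra codegeneracies. Hence both morphisms are filtered quasi-isomorphisms.
\end{proof}

\begin{remark}\label{TW}
Over $\QQ$, the string \eqref{join} also connects $N_\Ee$ with the Thom--Whitney simple functor $\sTW$. The algebra $\Ww_\QQ(X)$ is equivalent to the filtered algebra of Navarro Aznar \cite[Remark 4.17(3)]{CC}, and $\Ee$-algebras over $\QQ$ can be rectified \cite{Hi}. So $\bigcup_q\sTW W_q\Ww(X,\QQ)$ is filtered quasi-isomorphic, as a commutative dg-algebra, to the model of \cite{Na} with the d\'ecalage of its weight filtration.
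\end{remark}

\section{The weight tower}\label{SecTower}

We now apply the constructions of Section \ref{SecBin} to $\Ww(X,\ZZ)$.

\subsection{Weights on homotopy groups}
\begin{definition}
The \emph{weight tower} of a variety $X$ is $X_w:=\sk{\Ww(X,\ZZ)}_w$, with the maps $X\to X_w$ given by Theorem \ref{cochains}(1). For a base point $x$ and $w\geq0$, the \emph{weight filtration} on homotopy groups is
\[W_{-w}\pi_n(X,x):=\mathrm{Ker}\bigl(\pi_n(X,x)\to\pi_n(X_{w-1},x)\bigr).\]
\end{definition}

The tower is functorial, so the filtration is preserved by all morphisms of pointed varieties.

We recall the rational theory \cite{Mo}, \cite{Na}, in the form given in \cite{Ci}. For $X$ simply connected, the filtered algebra of Remark \ref{TW} has a filtered minimal model. This is a minimal Sullivan algebra whose generators are assigned weights, with differential preserving the induced filtration. The classical weight filtration on $\pi_*(X)\otimes\QQ$ is dual to the filtration on the generators.

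\begin{theorem}\label{main}
Let $X$ be a connected complex algebraic variety.
\begin{enumerate}
\item The map $X\to\varprojlim X_w$ is the $\ZZ$-completion of $X$. For $w\geq1$, the non-empty fibres of $X_w\to X_{w-1}$ are products of Eilenberg--MacLane spaces.
\item If $X$ is smooth or simply connected, then $X_w$ is connected, nilpotent and of finite type, and it is simply connected if $X$ is. It has a simplicial model given in each degree by a lattice with coordinates of weights $\leq w$, and with polynomial structure maps. For $q\leq w$, the integer-valued polynomials of weighted degree $\leq q$ on this model compute $W_q\Ww(X,\ZZ)$.
\item If $X$ is smooth, then $W_{-n}\pi_n(X)=\pi_n(X)$.
\item If $X$ is simply connected and $w\geq2^n$, then $\pi_n(X)\to\pi_n(X_w)$ is split injective. In particular, $W_{-2^n-1}\pi_n(X)=0$.
\item If $X$ is simply connected, the minimal model of $X_w$ is the subalgebra generated in weights $\leq w$ of the minimal model of $X$. The filtration $W\otimes\QQ$ is the classical weight filtration on $\pi_*(X)\otimes\QQ$.
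\end{enumerate}
\end{theorem}

In the rest of this section we write $A=Q\Ww(X,\ZZ)$, and $A_r/A_q$ stands for the cone of $A_q\to A_r$. By Theorem \ref{cochains}(4),
\begin{equation}\label{half}
c(A_\infty/A_q)\geq\lceil(q+1)/2\rceil\geq1.
\end{equation}

\begin{proof}[Proof of (1), (2) and (3)]
Part (1) follows from Lemma \ref{tower} and Theorem \ref{horel}(3).

If $X$ is smooth, then $A_0\simeq\ZZ$ by \eqref{gysin}. If $X$ is simply connected, then $c(A_\infty/\ZZ)\geq2$, and \eqref{half} gives $c(A_q/\ZZ)\geq2$ for all $q$. In both cases Proposition \ref{models} applies, and
\[X_w\simeq\Map(M(w),\ZZ_{\leq w})=\Map(M(w),\ZZ).\]
This is the required model, and Lemma \ref{spec} shows that it is connected, nilpotent and of finite type. The pieces \eqref{pieces} of $M(w)_\infty/M(w)_w$ have $\sum j_i\geq2$, and $M(w)_w\simeq A_w$. So if $X$ is simply connected, then $c(M(w)_\infty/\ZZ)\geq2$. This means that $H_1(X_w,\ZZ)=0$, and the nilpotent group $\pi_1(X_w)$ is trivial.

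For (3), choose a good pair $(\ov X,X)$ and a map from $S^n=\Delta^n/\partial\Delta^n$ to $X$. Since $L_{-1}=0$, we have $W_q\subseteq\tau_q$ on $\Aa=\Aa(\ov X,X)$. This gives morphisms of filtered cosimplicial binomial rings
\[(\Aa,W)\lra(\Aa,\tau)\overset{\sim}{\longleftarrow}(\ZZ^X,\tau)\lra(\ZZ^{S^n},\tau).\]
So $S^n\to X_{n-1}$ factors up to homotopy through $\sk{(\ZZ^{S^n},\tau)}_{n-1}$. This space is contractible by Lemma \ref{tower}(2), as $\tau_q\ZZ^{S^n}=\ZZ$ for $q<n$.
\end{proof}

\subsection{Finiteness of the filtration}
To bound the weights we build a second model, by induction on the degree rather than on the weight.

\begin{proof}[Proof of (4)]
We construct morphisms $P(n)\to A$, for $n\geq1$, with
\begin{equation}\label{goal}
c\bigl(\cone(P(n)_\infty\to A_\infty)\bigr)\geq n+1.
\end{equation}
Here $P(1)=\ZZ$, and $P(n)=P(n-1)\sk{V_n}$ is an elementary extension of weight $2^n$, with $V_n$ in degrees $n$ and $n+1$. For $n=1$, \eqref{goal} holds because $X$ is simply connected.

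Let $n\geq2$, and put $P=P(n-1)$ and $q=2^n$. We claim that $c(P_\infty/P_q)\geq n+2$. A graded piece of this quotient has the form
\[\bigotimes_{k=2}^{n-1}\Gamma^{j_k}V_k,\qquad\sum j_k2^k>2^n.\]
In particular $\sum j_k\geq2$. By \eqref{DP}, the piece satisfies $c\geq d$, where $d$ is the sum of the numbers $d_k=k+2j_k-2\geq2$ over those $k$ with $j_k>0$. We have $j_k2^k\leq2^{d_k}$, and $j_k2^k\leq2^{d_k-1}$ if $j_k\geq2$. Also, $2^a+2^b\leq2^{a+b-1}$ for $a,b\geq2$. Therefore
\[2^n<\sum j_k2^k\leq2^{d-1},\]
so $d\geq n+2$, as claimed.

Let $C_r=\cone(P_r\to A_r)$. The cone $E$ of $C_q\to C_\infty$ is also the cone of $P_\infty/P_q\to A_\infty/A_q$. By the claim, \eqref{half} and the inequality $2^{n-1}\geq n$, we get $c(E)\geq n+1$. Let $V_n$ be the bottom part of $C_\infty$. Since $H^n(E)=0$ and $H^{n+1}(E)$ is torsion-free, every map $V_n\to E$ is null-homotopic. So $V_n\to C_\infty$ lifts to $C_q$ up to homotopy. Lemma \ref{kill}(b) now gives $P(n)$ satisfying \eqref{goal}.

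Put $K=\Map(P(n),\ZZ)$. It is simply connected, because all generators have degree at least $2$. By Theorem \ref{horel}(3) and Lemma \ref{spec}, the map $X\simeq\Map(A,\ZZ)\to K$ induces $P(n)_\infty\to A_\infty$ on cochains. So \eqref{goal} says that $H_i(K,X;\ZZ)=0$ for $i\leq n+1$, and hence $\pi_n(X)\cong\pi_n(K)$. For $w\geq2^n$ we have $K=\Map(P(n),\ZZ_{\leq w})$. Thus $X\to K$ factors through $X_w$.
\end{proof}

\subsection{Comparison with rational homotopy}
For a filtered cosimplicial ring $M$, let $\mathbf sM$ denote the filtered commutative dg-algebra $\bigcup_q\sTW(M_q\otimes\QQ)$.

\begin{proof}[Proof of (5)]
We follow the sequence of elementary extensions of Proposition \ref{models}. At each stage $M$, we construct a filtered Sullivan algebra $\Lambda$ and a filtered quasi-isomorphism $\Lambda\to\mathbf sM$.

Consider an extension of weight $w$, given by \eqref{ext}, and put $H=H^*(V\otimes\QQ)$. For each $v$ in a basis of $H$, choose a cocycle $dv\in W_w\Lambda$ representing the image of $v$ under the connecting homomorphism. Then choose an element of $\sTW(L\otimes\QQ)$ which projects to a representative of $v$ and whose differential is the image of $dv$. Giving $H$ weight $w$, we obtain a filtered morphism
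\[\Lambda\otimes\Sym(H)\lra\mathbf s(M\sk V).\]
Filter both sides by the degree in the new variables. By \eqref{step}, the graded maps in weight $q$ are
\[W_{q-jw}\Lambda\otimes\Sym^jH\lra\sTW(M_{q-jw}\otimes\Gamma^jV\otimes\QQ).\]
They are quasi-isomorphisms by the K\"unneth theorem, since $\Gamma^j=\Sym^j$ over $\QQ$. At limit stages we take unions.

Let $\Lambda$ now denote the final algebra, and $\Lambda(w)$ its subalgebra generated in weights $\leq w$. By Lemma \ref{spec}, the inclusion $\Lambda(w)\subseteq\Lambda$ is a Sullivan model of $X\to X_w$.

Let $\Lambda'$ be the filtered minimal model of $X$. By Theorem \ref{cochains}(4) and Remark \ref{TW}, the algebras $\Lambda$ and $\Lambda'$ are filtered quasi-isomorphic. Both are cofibrant filtered algebras, so they are filtered homotopy equivalent. Filtered morphisms and homotopies preserve the subalgebras generated in weights $\leq w$. Hence $\Lambda'(w)\subseteq\Lambda'$ is also a model of $X\to X_w$. Passing to generators and dualizing gives the last assertion.
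\end{proof}

\section{Weights of torsion classes}\label{SecTors}

In this section we compute the tower of a space concentrated in a single weight. We then use it to study products and compositions.

\subsection{Pure spaces and the lower central series}
For a simplicial set $Y$ and $a\geq0$, let $Y(a)$ be the ring $\ZZ^Y$, filtered by $W_q=\ZZ$ for $0\leq q<a$ and $W_q=\ZZ^Y$ for $q\geq a$.

We say that a connected variety $X$ is \emph{pure of weight $a$} if $\Gr^W_q(\Ww(X,\ZZ)/\ZZ)$ is acyclic for $q\neq a$. In this case $\Ww(X,\ZZ)\simeq X(a)$. Indeed, replacing $W_q$ by $\ZZ$ for $q<a$, and then by the whole ring for $q\geq a$, gives two filtered quasi-isomorphisms.

We denote the lower central series of a group by $\gamma_1\supseteq\gamma_2\supseteq\cdots$, and the diagonal of the nerve of a simplicial group $G$ by $BG$.

\begin{theorem}\label{curtis}
Let $Y$ be a finite reduced simplicial set with Kan loop group $G$, and let $a\geq1$. There is an equivalence of towers under $Y\simeq BG$,
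\[\sk{Y(a)}_w\simeq B(G/\gamma_{r+1}G),\qquad r=\lfloor w/a\rfloor.\]
\end{theorem}
\begin{proof}
Let $F$ be a finitely generated free group, and $J\subset\ZZ[F]$ the augmentation ideal. Let $c_1,c_2,\dots$ be basic commutators, of lengths $\ell_1\leq\ell_2\leq\cdots$. We use the following classical facts \cite[Chapter 5]{MKS}. Modulo $\gamma_{r+1}F$, each $g\in F$ is uniquely a product $\prod_{\ell_i\leq r}c_i^{x_i(g)}$. The graded ring of the $J$-adic filtration is the tensor algebra on $F_{\mathrm{ab}}$. The ordered monomials $\prod(c_i-1)^{k_i}$ with $\sum k_i\ell_i=r$ form a basis of $J^r/J^{r+1}$.

Expand each $c_i^{x_i}$ by the binomial theorem. This shows that the functions $\prod\binom{x_i}{k_i}$ with $\sum k_i\ell_i\leq r$ form the dual basis of $\Hom(\ZZ[F]/J^{r+1},\ZZ)$. Give $x_i$ weight $a\ell_i$, and let $\Oo(F^m)\subseteq\ZZ^{F^m}$ be the free weighted binomial ring on the coordinates of the $m$ factors. Then $\Oo(F^m)_q$ consists of the functions which kill the $(\lfloor q/a\rfloor+1)$-st power of the augmentation ideal of $\ZZ[F^m]$. Hence $\Oo(F^\bullet)$ is a cosimplicial subring of $\ZZ^{BF}$, natural in $F$.

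Its graded pieces are dual to the homogeneous components of the bar complex of the tensor algebra. The homology of this complex is $\ZZ$ in bidegree $(0,0)$ and $F_{\mathrm{ab}}$ in bidegree $(1,1)$. So $\Oo(F^\bullet)_q\to\ZZ^{BF}$ is a quasi-isomorphism for $q\geq a$, while $\Oo(F^\bullet)_q=\ZZ$ for $q<a$.

Now put $M^n=\Oo((G_n)^n)$. By the Eilenberg--Zilber theorem, $M\to(BG)(a)$ is a weak equivalence. In each degree, $M$ is free on generators of positive weight. So its subobject generated in weights $\leq q$ is an extension of weight $q$ of the one generated in weights $<q$, and $M$ is cofibrant. Finally, a morphism $M^n\to\ZZ_{\leq w}$ assigns integers to the coordinates of length at most $r$. It is thus a point of $(G_n/\gamma_{r+1}G_n)^n$.
\end{proof}

\subsection{Products and compositions}
Let $X$ be a connected variety and $Y$ a finite connected complex. We say that $f:Y\to X$ has \emph{weight $\leq-a$} if $Y\to X_{a-1}$ is null-homotopic. For spheres, this means that $[f]\in W_{-a}\pi_*(X)$.

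\begin{prop}\label{products}
\begin{enumerate}
\item If $\alpha\in W_{-a}\pi_m(X)$, then $\alpha^*$ vanishes on $W_{a-1}H^m(X,\ZZ)$.
\item Whitehead products satisfy $[W_{-a}\pi_m,W_{-b}\pi_n]\subseteq W_{-a-b}\pi_{m+n-1}$.
\item Let $f:Y\to X$ have weight $\leq-a$, and let $G$ be the loop group of $Y$. If $g:Y'\to Y$ becomes null-homotopic in $B(G/\gamma_rG)$, then $f\circ g$ has weight $\leq-ra$. This applies with $r=2$ whenever $\wt H_*(Y)$ is concentrated in one degree $k$ and $Y'$ is $k$-connected.
\end{enumerate}
\end{prop}
\begin{proof}
Let $A=Q\Ww(X,\ZZ)$. If $f$ has weight $\leq-a$, then $Y\to\Map(A,\ZZ)$ can be deformed into a fibre of the fibration $\Map(A,\ZZ)\to X_{a-1}$. A map into such a fibre is a morphism $A\to\ZZ^Y$ taking constant values in weights less than $a$, that is, a morphism $A\to Y(a)$. This gives (1). It also shows that $Y\to X_w$ factors through $\sk{Y(a)}_w$ for all $w$. For $a\geq1$, taking $w=ra-1$ in Theorem \ref{curtis} gives (3), and the case $a=0$ is trivial. The last assertion of (3) holds because $B(G/\gamma_2G)$ has homotopy groups $\wt H_*(Y)$.

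For (2), use the fibres through the base point. The two classes then define a morphism from $A$ to $B=S^m(a)\times_\ZZ S^n(b)$, whose underlying ring is $\ZZ^{S^m\vee S^n}$. Let $B'$ be $\ZZ^{S^m\times S^n}=\ZZ^{S^m}\otimes\ZZ^{S^n}$, with the tensor product of the two filtrations. This is a filtered binomial ring, and $B'\to B$ is an isomorphism in weights less than $a+b$. By Lemma \ref{tower}(2), the map $S^m\vee S^n\to\sk B_{a+b-1}\to X_{a+b-1}$ extends up to homotopy over $S^m\times S^n$. So it kills the Whitehead product.
\end{proof}

\subsection{Examples}
\begin{example}[The projective line]
The variety $\PP^1$ is pure of weight $2$. If $G$ is the loop group of $S^2$, then Theorem \ref{curtis} gives
\[W_{-2r}\pi_n(\PP^1)=W_{-2r+1}\pi_n(\PP^1)=\mathrm{Im}\bigl(\pi_{n-1}(\gamma_rG)\to\pi_{n-1}(G)\bigr).\]
So the homotopy spectral sequence of the weight tower is, up to reindexing, the lower central series spectral sequence of \cite{Cu}. The complement of a finite set in $\Af^1$ is also pure of weight $2$, and its tower consists of the classifying spaces of the nilpotent quotients of its fundamental group.
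\end{example}

\begin{example}[Sharpness in low degrees]
Let $H\subset\Af^2$ be the hyperbola $xy=1$, let $p\in H$, and put
\[X=(H\times H)\cup(\Af^2\times p)\cup(p\times\Af^2)\subset\Af^4.\]
Then $X\simeq(S^1\times S^1)/(S^1\vee S^1)=S^2$. By \eqref{gysin}, the reduced weight complex of $\Af^2$ is acyclic, that of $H$ is $\ZZ[-1]$ in weight $2$, and that of $H\times H$ is $\ZZ^2[-1]$ in weight $2$ and $\ZZ[-2]$ in weight $4$. A cover by two closed subvarieties gives an acyclic square, so $X$ is pure of weight $4$ by Theorem \ref{cochains}(3).

By Proposition \ref{products}(3), the iterated Hopf class $\eta^{n-2}$ lies in $W_{-2^n}\pi_n(X)$. It is non-zero for $2\leq n\leq6$ \cite{Tod}. So the bound of Theorem \ref{main}(4) is attained in these degrees.
\end{example}

\begin{example}[Exponential growth]
Let $X=\Af^d-\{0\}\simeq S^{2d-1}$. Compactify it by the blow-up of $\PP^d$ at the origin. The Gysin complex is then quasi-isomorphic to the cup product with the hyperplane class, $H^{q-2}(\PP^{d-1})\to H^q(\PP^{d-1})$. Hence $X$ is pure of weight $2d$.

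Let $Y=S^{2d-2}\cup_3e^{2d-1}$. For $d$ large, Adams \cite[\S12]{Ad} constructed a map $v:\Sigma^4Y\to Y$ such that all the composites
\[\alpha_k:S^{2d-2+4k}\lra\Sigma^{4k}Y\overset{v^k}{\lra}Y\lra S^{2d-1}\]
are essential. The last map has weight $\leq-2d$, and each of the $k$ suspensions of $v$ doubles this bound, by Proposition \ref{products}(3). Therefore
\[0\neq\alpha_k\in W_{-2^{k+1}d}\,\pi_{2d-2+4k}(X)\qquad\text{for all }k\geq1.\]
So no subexponential function can replace $2^n$ in Theorem \ref{main}(4), even for this fixed smooth variety.
\end{example}

\begin{example}[Beyond stable and rational weights]
Let $T\simeq S^2$ be the union of the four planes $t_i=0$ in the affine space $t_0+t_1+t_2+t_3=1$. By descent, $T$ is pure of weight $0$. So we may take $M(w)=M(0)$ in Proposition \ref{models}, and $T\to T_0$ is a weak equivalence.

Let $X$ be the one-point union of $T$ and $\Af^4-\{0\}$. The fundamental class $\iota$ of $\Af^4-\{0\}\simeq S^7$ lies in $W_{-8}\pi_7(X)$. The generator $\beta$ of $\pi_7(S^2)=\ZZ/2$ is stably trivial \cite{Tod}. Let $h$ be the self-equivalence of $X$ which is the identity on $T$ and sends $\iota$ to $\iota+\beta$. It induces the identity on the stable and on the rational homotopy type. However, the algebraic retraction $X\to T$ sends $h_*\iota$ to $\beta$, so that $h_*\iota\notin W_{-1}\pi_7(X)$.
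\end{example}

\begin{thebibliography}{CHSW}

\bibitem[Ad]{Ad} J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966).

\bibitem[Bo]{Bo} M.~V. Bondarko, \emph{Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory \textbf{6} (2010).

\bibitem[CC]{CC} D. Chataur and J. Cirici, \emph{Sheaves of $E$-infinity algebras and applications to algebraic varieties and singular spaces}, arXiv:1811.08642.

\bibitem[Ci]{Ci} J. Cirici, \emph{Cofibrant models of diagrams: mixed Hodge structures in rational homotopy}, arXiv:1307.4968.

\bibitem[CG]{CG} J. Cirici and F. Guill\'en, \emph{Weight filtration on the cohomology of complex analytic spaces}, J. Singul. \textbf{8} (2014), arXiv:1403.6805.

\bibitem[CH]{CH} J. Cirici and G. Horel, \emph{On the $\ell$-adic homotopy type of configuration spaces}, arXiv:2606.31949.

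\bibitem[CHSW]{CHSW} G. Corti\~nas, C. Haesemeyer, M. Schlichting and C. Weibel, \emph{Cyclic homology, cdh-cohomology and negative $K$-theory}, Ann. of Math. \textbf{167} (2008).

\bibitem[Cu]{Cu} E.~B. Curtis, \emph{Some relations between homotopy and homology}, Ann. of Math. \textbf{82} (1965).

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES \textbf{40} (1971) and \textbf{44} (1974).

\bibitem[DP]{DP} A. Dold and D. Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier \textbf{11} (1961).

\bibitem[Ek]{Ek} T. Ekedahl, \emph{On minimal models in integral homotopy theory}, Homology Homotopy Appl. \textbf{4} (2002).

\bibitem[El]{El} J. Elliott, \emph{Binomial rings, integer-valued polynomials, and $\lambda$-rings}, J. Pure Appl. Algebra \textbf{207} (2006).

\bibitem[GS]{GS} H. Gillet and C. Soul\'e, \emph{Descent, motives and $K$-theory}, J. Reine Angew. Math. \textbf{478} (1996).

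\bibitem[GZ]{GZ} A.~G. Gorinov and A.~V. Zakharov, \emph{Binomial rings, and integral homology of complements of compact toric arrangements}, arXiv:2601.07902.

\bibitem[GN]{GN} F. Guill\'en and V. Navarro Aznar, \emph{Un crit\`ere d'extension des foncteurs d\'efinis sur les sch\'emas lisses}, Publ. Math. IH\'ES \textbf{95} (2002).

\bibitem[Ha]{Ha} R.~M. Hain, \emph{The de Rham homotopy theory of complex algebraic varieties. I}, K-Theory \textbf{1} (1987).

\bibitem[HP]{HP} P.~J. Haine and P. Pstr\k{a}gowski, \emph{Spectral weight filtrations}, arXiv:2309.15072.

\bibitem[Hi]{Hi} V. Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra \textbf{25} (1997).

\bibitem[Ho]{Ho} G. Horel, \emph{Binomial rings and homotopy theory}, J. Reine Angew. Math. (2024), arXiv:2211.02349.

\bibitem[KPT]{KPT} L. Katzarkov, T. Pantev and B. To\"en, \emph{Schematic homotopy types and non-abelian Hodge theory}, Compos. Math. \textbf{144} (2008).

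\bibitem[KSZ]{KSZ} D. Kubrak, G. Shuklin and A. Zakharov, \emph{Derived binomial rings I: integral Betti cohomology of log schemes}, arXiv:2308.01110.

\bibitem[MKS]{MKS} W. Magnus, A. Karrass and D. Solitar, \emph{Combinatorial group theory}, Interscience, 1966.

\bibitem[Mo]{Mo} J.~W. Morgan, \emph{The algebraic topology of smooth algebraic varieties}, Publ. Math. IH\'ES \textbf{48} (1978).

\bibitem[Na]{Na} V. Navarro Aznar, \emph{Sur la th\'eorie de Hodge--Deligne}, Invent. Math. \textbf{90} (1987).

\bibitem[Pr]{Pr} J.~P. Pridham, \emph{Real non-abelian mixed Hodge structures for quasi-projective varieties: formality and splitting}, arXiv:1104.1409.

\bibitem[Tod]{Tod} H. Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies \textbf{49}, Princeton, 1962.

\bibitem[To]{To} B. To\"en, \emph{Le probl\`eme de la sch\'ematisation de Grothendieck revisit\'e}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020).

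\bibitem[Vo]{Vo} V. Voevodsky, \emph{Unstable motivic homotopy categories in Nisnevich and cdh-topologies}, J. Pure Appl. Algebra \textbf{214} (2010), arXiv:0805.4576.

\end{thebibliography}

\end{document}
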